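\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[T1]{fontenc}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\CR}{\mathsf{CDCL}}
\newcommand{\Ded}{\mathsf{Ded}}
\newcommand{\Path}{\mathit{Path}}
\newcommand{\clean}{\mathrm{clean}}

\begin{document}
\title{Brute-Force Lower Bounds for SAT Solvers\\ with Restarts and Bounded Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Brute-Force Lower Bounds for SAT Solvers}
\institute{}
\maketitle

\begin{abstract}
Restarts allow Conflict-Driven Clause Learning (CDCL) solvers to simulate general resolution. Whether this lets them beat exhaustive search in the worst case is a long-standing question. Lower bounds of the form $2^{(1-\varepsilon)n}$, for $n$ variables, are known for nearly regular and for shallow proofs, but a restarting solver obeys neither restriction.

We prove such bounds for solvers with arbitrary restarts and heuristics, assuming only a bound on memory. First, for all $a$ and $\varepsilon$, random CNFs of a suitable polynomial size require $2^{(1-\varepsilon)n}$ conflicts from every CDCL solver that stores $n^a$ learnt clauses, even if it also keeps all learnt clauses of length up to $\varepsilon n/4$. This follows from a tight trade-off for arbitrary sound inference: with $m$ clauses and memory about $m^\alpha$, the optimal number of steps is $2^{(1-\alpha\pm\varepsilon)n}$. Second, we give formulas that CDCL with restarts refutes in polynomial time, but that require $2^{(1-\varepsilon)n}$ conflicts if only $n^a$ learnt clauses are stored. Third, the parity-substituted formulas that give brute-force bounds for regular resolution have general refutations of size $O(1.82^n)$ and linear space.
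\end{abstract}

\section{Introduction}

The theory of CDCL SAT solvers rests on their relation to resolution. A run on an unsatisfiable formula yields a resolution refutation. Conversely, a solver with restarts and ideal decisions can simulate any such refutation with polynomial overhead~\cite{PD,AFT}. Li, Fleming, Vinyals, Pitassi and Ganesh~\cite{LFVPG} asked how much of the strength of solvers is due to restarts, and proved that restarts give exponential speed-ups under two families of heuristics.

We study the limit of that strength. Suppose that a solver restarts at the best moments, makes the best decisions and learns the best clauses. Can it refute every unsatisfiable CNF of polynomial size in $1.99^n$ steps?

In proof complexity this is the question of whether ``Strong ETH holds for resolution''. Lower bounds of $2^{(1-\varepsilon)n}$ are known for tree-like resolution~\cite{PI}, regular resolution~\cite{BI}, nearly regular resolution~\cite{BT}, and proofs of depth at most $n$~\cite{EI}. A restarting solver may branch on each variable exponentially often, so none of these results applies to it. For general resolution the best bound is $(3/2)^{(1-\varepsilon)n}$, proved by Beck and Impagliazzo in 2013~\cite{BI}. After the recently announced disproofs of the Exponential Time Hypothesis (see~\cite{MIT}), its strong form no longer offers even a conditional answer.

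Real solvers do obey a different restriction: they delete most of their long learnt clauses. We show that a restriction of this kind suffices.

\subsection{Contributions}

\begin{enumerate}
\item We determine the time--memory trade-off for refuting random $k$-CNFs with about $n2^k$ clauses, where $k$ is at least a large multiple of $\log n$. A solver that makes arbitrary sound inferences within $2^{\alpha k}$ bits of memory needs $2^{(1-\alpha-\varepsilon)n}$ steps, and $2^{(1-\alpha+\varepsilon)n}$ steps suffice. Consequently, for each polynomial bound in $n$ on its database, CDCL with restarts is no faster than brute force on random CNFs of some polynomial size. This stays true if it may also keep exponentially many short clauses and very long clauses. (Section~\ref{sec:random}.)

\item We construct formulas that CDCL with restarts refutes in polynomial time, and on which a smaller polynomial memory forces $2^{(1-\varepsilon)n}$ steps. Thus clause deletion can take away essentially the whole advantage over exhaustive search, whatever the restart policy. (Section~\ref{sec:path}.)

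\item We deduce $2^{(1-\varepsilon)n}$ lower bounds for tree-like cutting planes and for tree-like Frege with bounded line size. We also show that the formulas of~\cite{BT} have resolution refutations of size $O(1.82^n)$ and linear space. So the lower bound for those formulas cannot be extended to restarting solvers. (Section~\ref{sec:further}.)
\end{enumerate}

To our knowledge these are the first $2^{(1-\varepsilon)n}$ lower bounds for resolution, on formulas of polynomial size, that restrict neither regularity nor depth. They do not settle Strong ETH for general resolution. Our clauses have logarithmic rather than constant width, and the counted memory is polynomially smaller than the read-only input. For arbitrary sound inference a bound below the input size is necessary, since a solver that can store the whole formula may then infer a contradiction in one step.

\section{Definitions and Preliminaries}

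Logarithms are binary, $[r]=\{1,\dots,r\}$, and $n$ is the number of variables, assumed large. An event holds with high probability (w.h.p.) if its probability tends to $1$ with $n$. A clause $C$ is a disjunction of $|C|$ literals on distinct variables. For nonempty $X\subseteq\cube$, let $\mu_X(C)$ be the fraction of points of $X$ that \emph{falsify} $C$.

\smallskip\noindent{\bf Lines.}
A \emph{line system} assigns, for each $n$, a Boolean function on $\cube$ to every bit string. It need not be computable, but it is fixed before the formula is chosen. A \emph{line of size $s$} is a function named by a string of length at most $s$, so there are at most $2^{s+1}$ of them. For example, \emph{CNF lines} use $2n$ bits per clause.

\begin{definition}[Semantic trees]
A \emph{semantic tree} is a rooted tree with two kinds of nodes. An \emph{axiom} has no children and is labelled by a clause. An \emph{inference} has at most two children and is labelled by a line implied by the conjunction of their labels. The root is an inference. The \emph{length} is the number of inferences, and the tree has \emph{line size} $s$ if all their labels have size $s$. The tree \emph{derives} $C$ if the label of its root implies $C$. It \emph{refutes} $F$ if it derives the empty clause from axioms in $F$.
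\end{definition}

\noindent{\bf Tail bounds.} We use three standard inequalities.
\begin{itemize}
\item (Chernoff.) If $Z$ is a sum of independent variables with values in $[0,\theta]$ and $t\ge6\,\mathbb E Z$, then $\Pr[Z\ge t]\le2^{-t/\theta}$.
\item (Hoeffding~\cite{Hoe}.) Let $h_1,\dots,h_n\in[0,\Lambda]$ have average $\bar h$, and let $S\subseteq[n]$ be a uniform $k$-set. Then $\Pr[\sum_{j\in S}h_j\le(\bar h-\tau)k]\le e^{-2\tau^2k/\Lambda^2}$, and likewise for the upper tail.
\item (Janson~\cite{Jan}.) Let $W$ contain each element of a finite set independently, and let $(A_x)$ be an indexed family of nonempty subsets. Put $\nu=\sum_x\Pr[A_x\subseteq W]$. Let $\Delta$ be the sum of $\Pr[A_x\cup A_{x'}\subseteq W]$ over ordered pairs, including $x=x'$, with $A_x\cap A_{x'}\ne\emptyset$. Then $W$ contains no $A_x$ with probability at most $e^{-\nu^2/(2\Delta)}$.
\end{itemize}

\section{Notation for the Solver Models Considered}

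Table~\ref{tab:models} lists our models. All their choices are non-deterministic. The lower bounds therefore hold for all heuristics, however much time and space the heuristics themselves use.

\begin{table}[t]
\centering
\caption{Solver models. The input is read-only and is never counted.}\label{tab:models}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llll}
\toprule
Model & Inference & Counted memory & Stored for free\\
\midrule
$\CR$ & clause learning & unlimited & --\\
$\CR[N]$ & clause learning & $N$ clauses & nothing\\
$\CR[N;w,w']$ & clause learning & $N$ clauses & $|C|\le w$ or $|C|\ge w'$\\
$\Ded[s]$ & any implication & $s$ bits & nothing\\
$\Ded[s;w,w']$ & any implication & $s$ bits & $|C|\le w$ or $|C|\ge w'$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{CDCL Solvers}
The model $\CR$ has arbitrary variable selection, value selection, backtracking, restarts and clause deletion. Our lower bounds use only one property. Each conflict yields one learnt clause, which is implied by at most $n+1$ clauses of the input and the database, namely the falsified clause and the reasons on the trail. The last conflict yields the empty clause. This covers all standard learning schemes, with or without clause minimization.

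In $\CR[N]$ the database never holds more than $N$ learnt clauses. In $\CR[N;w,w']$ only learnt clauses with $w<|C|<w'$ count towards $N$. For upper bounds we use the following theorem.

\begin{theorem}[\cite{PD}]\label{thm:PD}
If $F$ has a resolution refutation of size $L$, then $\CR$ can refute $F$ with $n^{O(1)}L$ conflicts.
\end{theorem}

\subsection{Deductive Solvers}
The state of $\Ded[s]$ is a line of size $s$, initially the constant $1$. In one step the solver reads at most one input clause, and moves to any state implied by that clause together with the old state. It refutes the input when it reaches the constant $0$. This is a version of the semantic space model of~\cite{ABRW}.

The solver $\Ded[s;w,w']$ also has an unlimited \emph{cache}. In each step it may write to the cache one clause $C$ that is implied by the old state and has $|C|\le w$ or $|C|\ge w'$. In later steps it may read $C$ like an input clause.

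These models include Gaussian elimination, pseudo-Boolean reasoning and decision diagrams. They also include extension variables whose definitions are part of the state: quantify those variables existentially. They exclude rules that discard satisfying assignments, such as symmetry breaking.

The first $t\ge1$ steps of a run form a semantic tree of length $t$. Its inferences are the successive states and its axioms are the clauses read.

\begin{lemma}\label{lem:sim}
A run of $\CR[N;w,w']$ with $t$ conflicts gives a run of $\Ded[2n(N+n+1);w,w']$ with CNF lines and at most $(n+2)t$ steps. The same holds for the models without free storage.
\end{lemma}
\begin{proof}
At each conflict the state is the conjunction of the counted clauses in the database. Read and conjoin the at most $n+1$ other clauses needed for the learnt clause. In one more step, cache the learnt clause if it is not counted, and move to the state required for the next conflict, or to $0$ after the last one.\qed
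\end{proof}

\section{A Tight Trade-off for Random CNFs}\label{sec:random}

\begin{definition}[Random CNFs]
A formula $F\sim\mathcal F(n,k)$ contains each of the $2^k\binom nk$ clauses of length $k$ independently with probability $p=n/\binom nk$.
\end{definition}

W.h.p.\ $F$ has $(1+o(1))n2^k$ clauses. A given assignment satisfies $F$ with probability at most $e^{-n}$, so $F$ is unsatisfiable w.h.p.

\begin{theorem}\label{thm:main}
For all $\alpha\in(0,1)$ and $\varepsilon>0$ there is a constant $c$ with the following property. Fix a line system and let $c\log n\le k\le n/c$. Then w.h.p.\ for $F\sim\mathcal F(n,k)$:
\begin{enumerate}
\item With CNF lines, $\Ded[2^{\alpha k}]$ can refute $F$ in $2^{(1-\alpha+\varepsilon)n}$ steps.
\item For every $w\ge0$, $\Ded[2^{\alpha k};w,(1-\alpha)n]$ needs at least $2^{(1-\alpha-\varepsilon)n-w}$ steps to refute $F$.
\end{enumerate}
\end{theorem}

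\begin{corollary}\label{cor:cdcl}
For every $\delta\in(0,1/4)$ there is a constant $c$ such that, for $c\log n\le k\le n/c$, w.h.p.\ $\CR[2^{\delta k/2};\delta n,(1-\delta)n]$ needs $2^{(1-4\delta)n}$ conflicts to refute $F\sim\mathcal F(n,k)$.
\end{corollary}
\begin{proof}
For large $c$ we have $2n(2^{\delta k/2}+n+1)\le2^{\delta k}$. Apply Lemma~\ref{lem:sim} and Theorem~\ref{thm:main} with $\alpha=\varepsilon=\delta$ and $w=\delta n$. The number of conflicts is at least $2^{(1-3\delta)n}/(n+2)$.\qed
\end{proof}

For a database of $n^a$ counted clauses we may take $k=O(\log n)$, and then $F$ has polynomial size. For a database of $2^{o(n)}$ counted clauses we may take $k=o(n)$.

We now prove the theorem. Throughout, $c$ is sufficiently large in terms of $\alpha$ and $\varepsilon$.

\subsection{Upper Bound via Partial Enumeration}

\begin{proof}[of Theorem~\ref{thm:main}, part (1)]
We may assume $\varepsilon<\alpha$. Fix a set $J$ of $\lfloor(\alpha-\varepsilon/2)n\rfloor$ variables. Let $F'$ consist of the clauses of $F$ with at most $(\alpha-\varepsilon/4)k$ variables in $J$. By Hoeffding's inequality a $1-o(1)$ fraction of all $k$-sets qualify. A given assignment therefore satisfies $F'$ with probability at most $e^{-(1-o(1))n}$, and $F'$ is unsatisfiable w.h.p.

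Let $\rho$ be an assignment to the variables outside $J$. The expected number of clauses of $F'$ not satisfied by $\rho$ is at most $M=n2^{(\alpha-\varepsilon/4)k}$. By Chernoff's inequality, w.h.p.\ there are at most $6M$ of them for every $\rho$.

Treat the assignments $\rho$ in lexicographic order. Begin the stage of $\rho$ in the state ``the assignment outside $J$ is lexicographically at least $\rho$'', which is a CNF with at most $n$ clauses. Read and conjoin the clauses of $F'$ not satisfied by $\rho$. They exclude $\rho$, so the state now implies the first state of the next stage, or $0$ after the last stage. The memory used is $2n(6M+n)\le2^{\alpha k}$. The number of steps is at most $2^{n-|J|}(6M+1)\le2^{(1-\alpha+\varepsilon)n}$.\qed
\end{proof}

\subsection{Lower Bound for Arbitrary Deductive Solvers}

We may assume $\alpha+\varepsilon<1$. Put
\[
\tau=\varepsilon/10,\qquad s=2^{\alpha k},\qquad K=2^{(\alpha+\tau)k}\ge sn^4 .
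\]
Call a set $X\subseteq\cube$ \emph{large} if $|X|\ge2^{(\alpha+4\tau)n}$. Call a clause \emph{easy} if it is implied by at most $n$ clauses of $F$, and \emph{long} if it has at least $(1-\alpha)n$ literals.

We will shrink a proof and a set of assignments at almost the same rate, so that the remaining proof still refutes the remaining set. Meanwhile we keep every clause of $F$ true on almost all of the set. If the proof is short, it runs out while the set is still large, and this gives a contradiction. Four lemmas are needed.

The first one shrinks the proof. A \emph{fragment} of a semantic tree is a nonempty connected set $\Pi$ of inferences. Its \emph{top} is its node nearest the root. Its \emph{inputs} are the children of its nodes that lie outside $\Pi$. We say that $\Pi$ \emph{covers} $X$ if its top is false on all of $X$, and each input is either an axiom or true on all of $X$. A \emph{test} is a conjunction of at most $n+1$ lines of size $s$ and negations of such lines. We identify a test with its set of satisfying assignments. There are $2^{O(sn)}$ tests.

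\begin{lemma}\label{lem:split}
Let $\Pi$ be a fragment that covers $X$, in a semantic tree of line size $s$.
\begin{enumerate}
\item If $|\Pi|<n$, there are at most $n$ axioms such that every point of $X$ falsifies one of them.
\item If $|\Pi|\ge n$, there are at most $n+1$ tests $P_i$ such that the sets $X\cap P_i$ partition $X$, and each is covered by a fragment of size at most $3|\Pi|/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The top is implied by the at most $|\Pi|+1$ inputs, which gives (1).

For (2), let $t=\lceil|\Pi|/n\rceil$. While at least $t$ nodes remain, take a lowest node with at least $t$ remaining descendants, counting itself, and remove these descendants as one piece. Any leftover nodes form a last piece. There are at most $n+1$ pieces. Each is a fragment of size at most $2t-1\le3|\Pi|/n$.

Number the pieces in order of removal. Let $P_i$ say that piece $i$ is the first one whose top is false. The last piece contains the top of $\Pi$, so the sets $X\cap P_i$ partition $X$. Every input of piece $i$ is an input of $\Pi$ or the top of an earlier piece. Hence piece $i$ covers $X\cap P_i$.\qed
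\end{proof}

A clause $C$ of length $k$ is \emph{heavy} on a nonempty set $X$ if $\mu_X(C)\ge1/K$. The second lemma says that a large set chosen independently of $F$ loses little to the heavy clauses of $F$. It is a form of the entropy sampling lemma of Nisan--Zuckerman and Vadhan~\cite{NZ,Vad}.

\begin{lemma}\label{lem:sample}
If $X$ is large, then $p\sum_C\mu_X(C)\le1/12$, where $C$ ranges over all clauses that are heavy on $X$.
\end{lemma}

The third lemma supplies the starting set. Call a subcube $Q$ \emph{safe} if $\mu_Q(C)\le n^{-2}$ for every $C\in F$.

\begin{lemma}\label{lem:safe}
W.h.p.\ every clause $C$ with $|C|\le(1-\varepsilon)n$ is either easy, or false on a safe subcube of dimension at least $n-|C|-\tau n$.
\end{lemma}

These two lemmas are proved in the appendix. The fourth deals with the fact that the proof, and hence our sets, depend on $F$. Let $\clean(X)$ be the set of points of $X$ that satisfy every clause of $F$ that is heavy on $X$.

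\begin{lemma}\label{lem:clean}
W.h.p.\ the following holds for every large safe subcube $Q$, every $0\le j\le n$ and all tests $P_1,\dots,P_j$. Let $X_0=Q$ and $X_i=\clean(X_{i-1})\cap P_i$. If $X_j$ is large, and either $j=0$ or $|X_j|\ge|X_{j-1}|/(8n)$, then $|\clean(X_j)|\ge|X_j|/2$.
\end{lemma}
\begin{proof}
First let $j=0$ and fix a large subcube $Q$. Sum $\mu_Q(C)$ over the clauses $C\in F$ with $1/K\le\mu_Q(C)\le n^{-2}$. By Lemma~\ref{lem:sample} the expectation is at most $1/12$. So the sum reaches $1/2$ with probability at most $2^{-n^2/2}$. If $Q$ is safe, the sum bounds the fraction of $Q$ that cleaning removes. A union bound over $3^n$ subcubes finishes this case.

Now fix $j\ge1$, any subcube $Q$ and any tests $P_1,\dots,P_j$, before $F$ is drawn. Let $H_i$ be the set of all clauses that are heavy on $X_i$. Expose $F$ in stages: stage $i$ reveals which clauses of $H_i$ belong to $F$. This determines $X_{i+1}$ and $H_{i+1}$. Condition on stages $0,\dots,j-1$, and suppose that $X_j$ satisfies the two size conditions. The clauses of
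\[
H=H_j\setminus(H_0\cup\dots\cup H_{j-1})
\]
still belong to $F$ independently with probability $p$.

A clause of $F$ that was heavy at an earlier stage is true on all of $X_j$, so $F\cap H_j=F\cap H$. A clause $C\in H$ was not heavy on $X_{j-1}$, so $\mu_{X_j}(C)\le8n/K$. Lemma~\ref{lem:sample} and Chernoff's inequality give
\[
\Pr\Big[\sum_{C\in F\cap H_j}\mu_{X_j}(C)\ge\tfrac12\Big]\le2^{-K/(16n)}\le2^{-sn^3/16}.
\]
There are only $2^{O(sn^2)}$ choices of $j$, $Q$ and the tests. A union bound completes the proof.\qed
\end{proof}

The union bound ranges over the tests only. The clauses used for cleaning, which may be far more numerous, never have to be described.

\begin{theorem}\label{thm:tree}
W.h.p.\ the following holds for every clause $C$ that is not easy. A semantic tree of line size $s$ that derives $C$ from easy axioms and long axioms has length at least $2^{(1-\alpha-\varepsilon)n-|C|}$.
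\end{theorem}
\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:safe} and~\ref{lem:clean}, and suppose that the length $L\ge1$ is smaller. Then $|C|\le(1-\varepsilon)n$. So $C$ is false on a safe subcube $Q$ with
\[
|Q|\ge2^{n-|C|-\tau n}\ge L\,2^{(\alpha+9\tau)n}.
\]
Let $E$ be the set of points that falsify a long axiom. There are at most $2L$ axioms, so $|E|\le2L\,2^{\alpha n}\le\eta|Q|$, where $\eta=2^{1-9\tau n}$.

We construct sets $X_0=Q,X_1,X_2,\dots$ of the form in Lemma~\ref{lem:clean}, and fragments $\Pi_j$ covering $X_j$, such that
\begin{equation}\label{eq:inv}
|\Pi_j|\le L(3/n)^j,\qquad |X_j\cap E|\le4^j\eta|X_j|,\qquad |X_j|\ge\frac{|X_{j-1}|}{8n}\ \text{ if }j\ge1 .
\end{equation}
Let $\Pi_0$ consist of all inferences. Suppose that we have reached stage $j$. Since $|\Pi_j|\ge1$, we have $(n/3)^j\le L\le2^n$, and so $j=O(n/\log n)$. Consequently
\[
|X_j|\ge\frac{|Q|}{24^j(n/3)^j}\ge2^{(\alpha+9\tau)n-o(n)},
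\]
and $X_j$ is large. By Lemma~\ref{lem:clean}, $Y=\clean(X_j)$ contains at least half of $X_j$. Thus every clause of $F$ is false on at most a $2/K$ fraction of $Y$, and every easy clause on at most a $2n/K$ fraction. Moreover $|Y\cap E|\le\lambda|Y|$, where $\lambda=2\cdot4^j\eta\le1/2$.

Any $n$ axioms are therefore falsified by at most a $\frac12+2n^2/K<1$ fraction of $Y$. As $\Pi_j$ covers $Y$, Lemma~\ref{lem:split}(1) gives $|\Pi_j|\ge n$. Let $Z_i=Y\cap P_i$ be the partition from Lemma~\ref{lem:split}(2). The numbers $|Z_i|-|Z_i\cap E|/(2\lambda)$ sum to at least $|Y|/2$, so one of them is at least $|Y|/(2n+2)$. For this $i$,
\[
|Z_i|\ge|X_j|/(8n)\qquad\text{and}\qquad|Z_i\cap E|\le2\lambda|Z_i|=4^{j+1}\eta|Z_i| .
\]
Take $X_{j+1}=Z_i$, and let $\Pi_{j+1}$ be the fragment covering it. Then \eqref{eq:inv} holds at stage $j+1$. The construction never stops, which contradicts $(n/3)^j\le L$.\qed
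\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, part (2)]
Consider a run that refutes $F$. Let $C$ be the first cached clause that has at most $w$ literals and is not easy. If there is none, let $C$ be the empty clause, which is not easy because $n2^{-k}<1$. In the first case stop the run just before $C$ is written.

The final state implies $C$. Every clause read so far is an input clause, an easy cached clause or a long cached clause. The run is thus a semantic tree to which Theorem~\ref{thm:tree} applies.\qed
\end{proof}

\section{CDCL with and without a Memory Bound}\label{sec:path}

We next prove an equally strong lower bound for formulas that have short resolution proofs. Here short clauses count towards the memory.

\begin{definition}[Path formulas]
Split the $n=rb$ variables into blocks $x_1,\dots,x_r$ of $b$ bits. For each $i\in[r]$ and $a\in\{0,1\}^b$, choose $g_i(a)\in\{0\}\cup\{i+1,\dots,r\}$ uniformly and independently. The formula $\Path(g)$ has the clauses
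\begin{align*}
&x_1\ne a &&\text{whenever }g_1(a)=0,\\
&x_i\ne a\ \vee\ x_j\ne a' &&\text{whenever }g_i(a)=j\ne0\text{ and }g_j(a')=0 .
\end{align*}
\end{definition}

Block $i$ is \emph{idle} if $g_i(x_i)=0$, and otherwise it \emph{points to} the later block $g_i(x_i)$. The formula says that block $1$ is not idle and that no block points to an idle block. It has at most $r4^b$ clauses.

\begin{theorem}\label{thm:path}
For all $\alpha\in(0,1)$ and $\varepsilon>0$ there is a constant $c$ such that, for every line system and $b\ge c\log n$:
\begin{enumerate}
\item $\Path(g)$ has a resolution refutation with at most $r4^b$ resolution steps.
\item W.h.p.\ every semantic tree of line size $2^{\alpha b}$ that refutes $\Path(g)$ has length at least $2^{(1-\alpha-\varepsilon)n}$.
\end{enumerate}
\end{theorem}

Taking $\alpha$ small and $b=O(\log n)$, Theorem~\ref{thm:PD} and Lemma~\ref{lem:sim} give the following.

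\begin{corollary}
For all $a$ and $\varepsilon>0$ there is a family of polynomial-size CNFs that $\CR$ can refute in polynomial time, and on which $\CR[n^a]$ needs $2^{(1-\varepsilon)n}$ conflicts.
\end{corollary}

\begin{proof}[of Theorem~\ref{thm:path}, part (1)]
For $i=r-1,\dots,1$, we derive a subclause of $x_i\ne a$ for every $a$ with $g_i(a)=j\ne0$. For each $a'$, either $x_i\ne a\vee x_j\ne a'$ is an input clause, or a subclause of $x_j\ne a'$ has been derived. Resolving away $x_j$ takes fewer than $2^b$ steps. In the end every value of $x_1$ is excluded, and we resolve away $x_1$.\qed
\end{proof}

For part (2), assume $\alpha+\varepsilon<1$, and now put $s=2^{\alpha b}$ and $K=2^{(\alpha+\varepsilon/2)b}\ge sn^8$. Lemma~\ref{lem:split} holds for any $s$.

Let $\emptyset\ne U\subseteq[r]$, and call the blocks outside $U$ \emph{fixed}. A nonempty set $X$ is \emph{$(U,\lambda)$-good} if:
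\begin{enumerate}
\item[(a)] the fixed blocks are constant on $X$;
\item[(b)] block $1$ is not both fixed and idle, and each fixed non-idle block points to a fixed non-idle block or to $\min U$;
\item[(c)] $\Pr_{x\in X}[x_S=y]\le\lambda K^{-|S|}$ for every nonempty $S\subseteq U$ and every $y$.
\end{enumerate}
On a $(U,1)$-good set every clause of $\Path(g)$ is false with probability at most $1/K$. Indeed, a clause on fixed blocks is true by (b), and (c) applies to the others.

To restore (c) after a test we use the density-restoring partition of~\cite{GPW}. Given a nonempty set $Z$ and $U$, start with $R=Z$. While $|R|>|Z|/2$, choose an inclusion-maximal $S\subseteq U$, possibly empty, for which some $y$ has $\Pr_{x\in R}[x_S=y]\ge K^{-|S|}$. Remove the \emph{part} $\{x\in R:x_S=y\}$ from $R$. Break ties by a fixed rule, so that the parts depend only on $Z$ and $U$.

The parts cover at least half of $Z$. Each has size at least $K^{-|S|}|Z|/2$. By maximality, each satisfies (c) for $U\setminus S$ with $\lambda=1$.

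\begin{lemma}\label{lem:part}
Fix $Z$ and $U$ that satisfy (a) and (c) with $\lambda=n+1$, and suppose $|Z|>2K^{|U|}$. Except with probability $e^{-K/(16n^5)}$ over $g$, the following holds: if $Z$ satisfies (b), then some part is $(U\setminus S,1)$-good.
\end{lemma}
\begin{proof}
Every part has more than one point, so $S\ne U$. A part with $S=\emptyset$ proves the claim, so assume there is none. Group the parts by the pair $(|S|,\min(U\setminus S))$. Some group $(t,q)$ has a union $Z'$ with $|Z'|\ge|Z|/(2r^2)$.

Let $u=\min U$. Put $z_i=0$ for all $i\in U$, except that $z_u=q$ if $q\ne u$. Suppose that a part in the group has $g_i(y_i)=z_i$ for all $i\in S$. Its newly fixed blocks are idle, apart from $u$, which, if fixed, points to the new minimum $q$. So this part inherits (b) from $Z$.

To find such a part, let $W=\{(i,a):i\in U,\ g_i(a)=z_i\}$. For $x\in Z'$ let $A_x=\{(i,x_i):i\in S\}$, where $S$ belongs to the part containing $x$. We need some $A_x\subseteq W$. The pairs $(i,a)$ lie in $W$ independently with probability at least $1/r$, and by monotonicity we may assume exactly $1/r$. In Janson's inequality $\nu=|Z'|r^{-t}$. A nonempty $A\subseteq A_x$ lies in $A_{x'}$ for at most $(n+1)K^{-|A|}|Z|$ points $x'$, by (c). Summing over the possible intersections $A$,
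\[
\Delta\le r^{-2t}|Z'|\,(n+1)|Z|\big((1+r/K)^t-1\big)\le r^{-2t}|Z'|\,(n+1)|Z|\cdot\frac{2r^2}K .
\]
Hence $\nu^2/(2\Delta)\ge K/(8r^4(n+1))\ge K/(16n^5)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:path}, part (2)]
Start from $(\cube,[r])$, and consider sequences of at most $n$ rounds. A round intersects the current set with a test, passes to a part, and replaces $U$ by $U\setminus S$. The pairs $(Z,U)$ that can arise do not depend on $g$, and there are $2^{O(sn^2)}$ of them. Since $K\ge sn^8$, w.h.p.\ the conclusion of Lemma~\ref{lem:part} holds for all those that meet its hypotheses.

Suppose that there is a refutation of length $L<2^{(1-\alpha-\varepsilon)n}$. We maintain a $(U_j,1)$-good set $X_j$, covered by a fragment $\Pi_j$, with
\[
|\Pi_j|\le L(3/n)^j\qquad\text{and}\qquad|X_j|\ge2^nK^{|U_j|-r}(2n+2)^{-j}.
\]
This holds for $j=0$, with $\Pi_0$ the set of all inferences. As before $(n/3)^j\le L$, so $j=o(n)$ and $(2n+2)^{j+1}\le2^{o(n)}L$.

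Any $n$ clauses of $\Path(g)$ are falsified by at most an $n/K<1$ fraction of $X_j$. So $|\Pi_j|\ge n$. Let $Z$ be the largest set in the partition from Lemma~\ref{lem:split}(2), and let $\Pi_{j+1}$ be its fragment. Then $Z$ is $(U_j,n+1)$-good. As $K^r=2^{(\alpha+\varepsilon/2)n}$,
\[
|Z|\ge\frac{|X_j|}{n+1}\ge2^{\varepsilon n/2-o(n)}K^{|U_j|}>2K^{|U_j|}.
\]
Let $X_{j+1}$ be the part given by Lemma~\ref{lem:part}, and let $U_{j+1}=U_j\setminus S$. Its size is at least $K^{-|S|}|X_j|/(2n+2)$, as required. Again the construction never stops, a contradiction.\qed
\end{proof}

\section{Further Bounds and Separations}\label{sec:further}

\subsection{Lower Bounds for Tree-like Proof Systems}

\begin{corollary}
For all $a$ and $\varepsilon>0$ there are polynomial-size CNFs that require $2^{(1-\varepsilon)n}$ lines in tree-like cutting planes with arbitrary coefficients, and in tree-like Frege with lines of size $n^a$. These CNFs can be taken to be random, or to have polynomial-size resolution refutations.
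\end{corollary}
\begin{proof}
Linear inequalities define only $2^{O(n^2)}$ functions on $\cube$. A rule with a constant number of premises can be split into binary steps by conjoining premises. So both kinds of proof give semantic trees of fixed polynomial line size, with a constant-factor increase in length. Apply Theorem~\ref{thm:tree} or Theorem~\ref{thm:path} with $\alpha$ small and with $k$ or $b$ a large multiple of $\log n$.\qed
\end{proof}

\subsection{Restarting Solvers Beat Brute Force on Symmetric Formulas}

Bonacina and Talebanfard~\cite{BT} proved that for every $\varepsilon>0$ there are unsatisfiable CNFs of constant width whose regular resolution refutations have size at least $2^{(1-\varepsilon)n}$. These formulas arise from a CNF of constant width by replacing each variable with the parity of $\ell\ge2$ new variables. We show that this symmetry makes them easier for general resolution.

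\begin{theorem}\label{thm:pairs}
Let $F$ be an unsatisfiable CNF whose variables form $r$ pairs $(x_i,y_i)$ and $u$ further variables. Suppose that $F$ is a conjunction of CNFs, called constraints, each on at most $k$ variables. Suppose that the variable set and the Boolean function of each constraint are invariant under every swap $x_i\leftrightarrow y_i$. Then $F$ has a resolution refutation of size $O(2^k3^r2^u)$ that stores $O(n)$ clauses at a time.
\end{theorem}
\begin{proof}
By branching on the unpaired variables first, we may assume $u=0$. We use weakening, which can be removed at no cost. For a word $\sigma$ over $\{0,1,*\}$ of length at most $r$, let $C_\sigma$ be the clause that is false exactly when $x_i=y_i=\sigma_i$ for all positions $i$ with $\sigma_i\ne*$. We derive $C_\sigma$ recursively. We assume that, for each position $i$ with $\sigma_i=*$, the clauses $C_{\sigma_1\dots\sigma_{i-1}0}$ and $C_{\sigma_1\dots\sigma_{i-1}1}$ are stored. The empty word gives a refutation.

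If $|\sigma|<r$, derive and store $C_{\sigma0}$ and $C_{\sigma1}$. Then derive $C_{\sigma*}$, which equals $C_\sigma$, and erase the other two.

Let $|\sigma|=r$. Under the partial assignment that falsifies $C_\sigma$, the two stored clauses for a starred position $i$ say $x_i\ne y_i$. The assignments that extend it and satisfy these inequalities differ only by swaps. So they all violate one and the same constraint. Under the partial assignment, this constraint and the stored clauses for its pairs form an unsatisfiable CNF on at most $k$ variables. A tree-like derivation of size $O(2^k)$ and space $O(k)$ therefore yields $C_\sigma$.

The recursion has $3^r$ leaves and stores at most two clauses per level.\qed
\end{proof}

\begin{corollary}
The formulas of~\cite{BT} have resolution refutations of size $O(6^{n/3})$ and linear clause space, and $\CR$ can refute them with $O(1.82^n)$ conflicts.
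\end{corollary}
\begin{proof}
Pair up the variables within each parity, leaving at most one unpaired. Then $u\le n/3$ and $3^r2^u\le6^{n/3}$, where $6^{1/3}<1.82$. Apply Theorems~\ref{thm:pairs} and~\ref{thm:PD}.\qed
\end{proof}

\section{Related Work}

\noindent{\bf Lower bounds that match brute force:}
The results of~\cite{PI,BI,BT} restrict the shape of a resolution proof. Efremenko and Itsykson~\cite{EI} treat resolution over parities of depth $n$, using independent random gadgets. These results need no memory bound, and those of~\cite{PI,BI,BT} hold at constant clause width, so they are incomparable with ours. Theorem~\ref{thm:pairs} shows that regular resolution can be exponentially weaker than resolution in linear space even at this scale.

\smallskip\noindent{\bf Semantic proofs and random CNFs:}
The closest work is that of de Rezende, Engstr\"om, Ghannane and Risse~\cite{REGR}. They prove superpolynomial length lower bounds for every tree-like semantic system with a bounded number of possible lines, and the idea of exploiting only that number is not ours. Their result reaches line size $n^{2-\varepsilon}$ with formulas barely larger than a line. We need formulas of a sufficiently large polynomial size, and obtain exponential bounds with the optimal exponent. Random CNFs of logarithmic width were already known to be hard for cutting planes~\cite{FPPR,HP} and to have linear communication complexity~\cite{RSSY}. Those results do not give the exponent $(1-\varepsilon)n$.

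\smallskip\noindent{\bf Time--space trade-offs:}
Trade-offs are known for resolution~\cite{BN,BBI}, cutting planes~\cite{RNV} and CDCL~\cite{EJL}. Some of them, unlike ours, hold when the counted space exceeds the formula size~\cite{BBI}. None of them goes from polynomial length to $2^{(1-\varepsilon)n}$.

\smallskip\noindent{\bf Sources of the techniques:}
Searching a tree-like proof by separators goes back to~\cite{IPU}, and searching a small-space proof by its configurations to~\cite{HN}. The proof of Lemma~\ref{lem:sample} follows~\cite{NZ,Vad}. Lemma~\ref{lem:safe} adapts the closure argument used, for example, in~\cite{AHI}. Section~\ref{sec:path} combines the partition of~\cite{GPW} with a spread-family argument of the kind used for lifting in~\cite{LMMPZ}, with the gadget tables fixed at random.

\section{Conclusions}

For each polynomial bound in $n$ on the clause database, there are polynomial-size CNFs on which no restart policy and no heuristic lets CDCL beat exhaustive search. Random CNFs have this property, and so do some formulas with polynomial-size proofs. Stronger sound inference does not help within the same memory, and on random CNFs we determined exactly how much more memory buys in the exponent.

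Two questions remain: whether the clause width can be made constant, and whether the memory bound can be dropped for resolution. Corollary~\ref{cor:cdcl} narrows the second one. A solver that beats brute force on random CNFs must at some moment hold $2^{\Omega(k)}$ learnt clauses of intermediate length.

\section*{Appendix}

We use the parameters of Section~\ref{sec:random}: $\tau=\varepsilon/10$ and $K=2^{(\alpha+\tau)k}$.

\subsection*{1.\quad Proof of Lemma~\ref{lem:sample}}

Choose $x\in X$ and a $k$-set $S\subseteq[n]$ uniformly and independently. Let $\xi$ be the probability that the unique clause on $S$ falsified by $x$ is heavy. The quantity to be bounded is $p\binom nk\xi=n\xi$.

Let $q_j(x)$ be the conditional probability of the bit $x_j$ given $x_1,\dots,x_{j-1}$. Then $\sum_j\log(1/q_j(x))=\log|X|\ge(\alpha+4\tau)n$. Put $\Lambda=\log(8/\tau)$ and write
\[
\log(1/q_j)=h_j+e_j,\qquad h_j=\min\{\log(1/q_j),\Lambda\}.
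\]
Given the earlier bits, at most one value of $x_j$ has probability $q<2^{-\Lambda}$. That value contributes $q(2^{-\Lambda}/q)^{1/2}\le2^{-\Lambda}$ to the conditional expectation of $2^{e_j/2}$. So this expectation is at most $1+\tau/8$, and Markov's inequality gives
\[
\Pr\Big[\sum_je_j>\tau n\Big]\le(1+\tau/8)^n2^{-\tau n/2}\le2^{-\tau n/4}.
\]
Outside this event, $\sum_jh_j(x)\ge(\alpha+3\tau)n$. Call $(x,S)$ \emph{typical} if $\sum_{j\in S}h_j(x)\ge(\alpha+2\tau)k$. By Hoeffding's inequality, $(x,S)$ fails to be typical with probability at most $2^{-\tau n/4}+e^{-2\tau^2k/\Lambda^2}$.

Now fix $S$ and $a\in\{0,1\}^S$. We have
\[
\sum_{x\in X:\,x_S=a}\ \prod_{j\notin S}q_j(x)\le1 .
\]
Indeed, the summands are the probabilities of distinct outcomes of the following experiment. Generate the bits in order, copying those in $S$ from $a$ and drawing the others from their conditional distributions, and abort if the prefix has no extension in $X$.

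For typical $(x,S)$ we have $\prod_{j\in S}q_j(x)\le2^{-(\alpha+2\tau)k}$. So the probability over $x$ that $x_S=a$ and $(x,S)$ is typical is at most $2^{-(\alpha+2\tau)k}$. At most $K$ clauses on $S$ are heavy, because their falsifying sets are disjoint. Altogether
\[
\xi\le2^{-\tau n/4}+e^{-2\tau^2k/\Lambda^2}+2^{-\tau k},
\]
which is at most $1/(12n)$ when $k\ge c\log n$.\qed

\subsection*{2.\quad Proof of Lemma~\ref{lem:safe}}

Put $\ell=\lceil2\log n\rceil$ and $D=\lceil n/(\tau k)\rceil$. For large $c$ we have $D\ell\le\tau n$ and $n4^\ell\le2^{\tau k}$.

Let $\rho$ assign at most $(1-\varepsilon)n$ variables. Let $W$ be a set of at most $\tau n$ unassigned variables, and let $U$ be the set of the other unassigned variables, so that $|U|\ge9\tau n$. Call a clause \emph{threatened} by $(\rho,W)$ if $\rho$ does not satisfy it and it has fewer than $\ell$ variables in $U$.

On a given $k$-set $S$ there are $2^{|S\cap W|+|S\cap U|}$ threatened clauses if $|S\cap U|<\ell$, and none otherwise. In both cases there are at most $4^\ell2^{|S\cap W|-|S\cap U|}$. Maclaurin's inequality says that the average product of $k$ out of $n$ nonnegative numbers is at most the $k$th power of their mean. So the expected number of threatened clauses in $F$ is at most
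\[
n4^\ell\Big(1+\frac{|W|}n-\frac{|U|}{2n}\Big)^k\le2^{\tau k}(1-3.5\tau)^k\le2^{-4\tau k}.
\]
Hence $F$ has $D$ or more threatened clauses with probability at most $2^{-4\tau kD}\le2^{-4n}$. There are at most $4^n$ pairs $(\rho,W)$. So w.h.p.\ each of them threatens fewer than $D$ clauses of $F$. Assume this.

Let $C$ be a clause with $|C|\le(1-\varepsilon)n$ that is not easy, and let $\rho$ be the minimal assignment falsifying it. Start with $W=\emptyset$. While some threatened clause of $F$ has a variable in $U$, move all its variables in $U$ to $W$. That clause stays threatened and is never chosen again. After $D$ such moves we would have $|W|\le D\ell\le\tau n$ and $D$ threatened clauses, which is impossible.

So the process stops with $|W|\le\tau n$. The threatened clauses of $F$ then number fewer than $D\le n$, and have no variable in $U$. They do not imply $C$, so some assignment to $W$ extends $\rho$ and satisfies all of them. This defines a subcube of dimension at least $n-|C|-\tau n$ on which $C$ is false. Every other clause of $F$ is satisfied by $\rho$ or has at least $\ell$ free variables. Since $2^{-\ell}\le n^{-2}$, the subcube is safe.\qed

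\end{document}
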